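# Sparse regression under local privacy with limited interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ users holds one observation from the model

$$y=x^T\theta^*+\xi,$$

where $\theta^*\in\mathbb R^p$ has at most $s$ nonzero components, $|\theta^*|_2\le1$, and the covariance matrix of $x$ is well conditioned but unknown. The users release their data under $\alpha$-local differential privacy, with $\alpha\le1$. When all of them must speak at once, the known upper and lower bounds on the squared error differ by a factor of $p$. We close this gap. For $2\le s\le p$ and $\log n\le p$, the minimax squared error is of order

$$\min\Big\{1,\ \frac{sp^2\log(ep/s)}{n\alpha^2}\Big\},$$

and the lower bound already holds for Gaussian data. Interaction reduces the error to $sp/(n\alpha^2)$, up to logarithms. The one-round rate is attained, with one bit per user, by a matrix uncertainty selector. Restarting this selector on its residuals gives protocols with several rounds, for which we also prove lower bounds. If $\alpha$ is fixed, $n=p^\omega$ and $\log p\le s\le p^{o(1)}$, the number of rounds needed to reach the interactive rate is $\lceil(\omega-1)/(\omega-2)\rceil$ for $\omega>2$ and of order $\log p$ for $1<\omega<2$.

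*AMS subject classifications.* Primary 62J05; secondary 62C20, 68P27.

*Key words and phrases.* Sparsity, local differential privacy, matrix uncertainty, MU-selector, minimax rate, interaction.

## 1. Introduction

Let $(x_1,y_1),\dots,(x_n,y_n)$ be independent copies of a pair $(x,y)\in\mathbb R^p\times\mathbb R$ such that

$$y=x^T\theta^*+\xi,\qquad E(x\xi)=0. \tag{1}$$

The statistician does not see these pairs. The $i$th pair belongs to user $i$, who releases only a randomized message $M_i$. The aim is to estimate $\theta^*$ from the messages. We write $|\cdot|_q$ for the $\ell_q$-norm and $|\cdot|_0$ for the number of nonzero components. We fix constants $K\ge2$ and $0<\kappa\le1/2$.

**Assumption G.** The variables $\xi$ and $u^Tx$, $|u|_2=1$, have sub-Gaussian norm at most $K$, where $\|V\|_{\psi_2}=\inf\{t>0:Ee^{V^2/t^2}\le2\}$. The matrix $\Sigma=E(xx^T)$ satisfies $\Sigma\succeq\kappa I$.

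This assumption implies $\Sigma\preceq K^2I$. Let $\mathcal P(s,r)$ be the class of laws satisfying (1) and Assumption G, with $|\theta^*|_0\le s$ and $|\theta^*|_2\le r$.

A channel $Q$, with values in a standard Borel space, is *$\alpha$-private* if $Q(S|w)\le e^\alpha Q(S|w')$ for all inputs $w,w'$ and all measurable sets $S$. In a *protocol with $R$ rounds*, the users are divided beforehand into $R$ groups, and each user speaks once. A user in group $t$ applies an $\alpha$-private channel $Q_i$, which may depend on a public random seed $U$ and on the messages of groups $1,\dots,t-1$. The case $R=1$ is the noninteractive model. The minimax error $\psi_R$ is the infimum of the numbers $\varepsilon$ for which some protocol with $R$ rounds and some estimator achieve

$$\sup_{\mathcal P(s,r)}P\big(|\hat\theta-\theta^*|_2^2>\varepsilon\big)\le\tfrac14 .$$

Throughout, $0<\alpha\le1$, $0<r\le1$, $2\le s\le p$, $\log n\le p$, and $p$ exceeds an absolute constant. We set

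$$\ell=s\log(ep/s).$$

The letters $c,C$ denote positive constants that depend only on $K$ and $\kappa$.

Wang and Xu [15] proved a one-round lower bound of order $p\log p/(n\alpha^2)$ for $s=1$. Zhu, Ding, Aggarwal, Xu and Wang [17] extended it to $sp\log p/(n\alpha^2)$. They also gave a one-round protocol, based on inverting a privatized covariance matrix, with squared error $sp^2/(n\alpha^2)$ up to logarithms. This left a factor of $p$ between the two bounds. The recent account in [16] still reports $sp^2/(n\alpha^2)$ as the upper bound for one round, and $s^2p/(n\alpha^2)$ with interaction. It was thus unclear whether one has to pay for all $p^2$ entries of $\Sigma$ in order to estimate $s$ coefficients.

The vector $\theta^*$ solves $\Sigma\theta=E(xy)$. Private messages provide noisy versions of both sides,

$$\hat b=\Sigma\theta^*+\zeta,\qquad \hat\Sigma=\Sigma+\Xi, \tag{2}$$

and the entries of $\Xi$ are about $\sqrt p$ times larger than those of $\zeta$. This is a sparse linear system with an uncertain matrix, in the sense of Rosenbaum and Tsybakov [12]. Their idea is to tolerate a residual proportional to a norm of the candidate vector, and to select the admissible candidate of least norm. The true vector is then admissible, and minimality controls the norm of the solution. The resulting error is proportional to the size of $\theta^*$, however degenerate the noisy matrix may be.

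We use the conic form of this *MU-selector*, due to Belloni, Rosenbaum and Tsybakov [3], with a different norm on the residual. For a vector $v$, let $|v|_{[k]}$ be the $\ell_2$-norm of its $k$ largest components in absolute value. The selector is the first component of any solution of the convex problem

$$\min\Big\{\frac{|\theta|_1}{\sqrt k}+t:\ \ |\theta|_2\le t,\ \ |\hat b-\hat\Sigma\theta|_{[k]}\le\delta t+\tau\Big\}. \tag{3}$$

Here $\delta$ and $\tau$ are the noise levels of the matrix and of the right-hand side.

Our main result, proved in Theorems 2 and 3, is

$$c\min\Big\{r^2,\frac{\ell\,(p+p^2r^2)}{n\alpha^2}\Big\}\ \le\ \psi_1\ \le\ C\min\Big\{r^2,\frac{\ell\,(p\log(en)+p^2r^2)}{n\alpha^2}\Big\}. \tag{4}$$

The two sides match when $r^2\ge\log(en)/p$. The term $p^2r^2$ is the contribution of the matrix uncertainty. The lower bound shows that no choice of channels avoids it, and the selector attains it without knowing $r$.

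There are three ways to read these results. The first is as a solution of the problem left by [17]. The lower bound rises by a factor of $p$, and the upper bound loses its superfluous logarithms and needs no condition ensuring that $\hat\Sigma$ is invertible.

The second concerns the question of Smith, Thakurta and Upadhyay [13] on whether private learning needs interaction. Separations are known for masked parities [11], for large-margin classification and nonsmooth convex losses [5], for structured mean estimation [1], and, between consecutive numbers of rounds, for pointer chasing [10]. Least squares has sufficient statistics that can be released in one round. We show that it nevertheless has a polynomial separation and a hierarchy of rounds, even for a well-conditioned Gaussian design.

The third is methodological. Since the error of the MU-selector is proportional to the norm of the unknown vector, restarting it on the residuals multiplies the error by a factor of order $\delta$ in each round. Our lower bounds reverse this mechanism: they perturb $\Sigma$ at a hidden location while keeping $E(xy)$ fixed. They combine the contraction method of [2, 7] with the hidden correlated pair studied under communication constraints in [6], and, for several rounds, with the idea of pointer chasing.

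Three cases remain open. A logarithmic gap persists in (4) for $r^2<\log(en)/p$. For $R\ge2$, our bounds need not match when $s$ grows like a power of $p$. Privacy levels $\alpha>1$ are not treated.

## 2. Examples of application

We record some consequences of Theorems 2–5, taking $r=1$. As the eigenvalues of $\Sigma$ lie in $[\kappa,K^2]$, they also hold for the prediction loss.

1\. *Sparse regression from a single survey.* By (4),

$$\psi_1\asymp\min\Big\{1,\frac{sp^2\log(ep/s)}{n\alpha^2}\Big\}.$$

Even for $s=2$, consistent estimation requires $n\alpha^2/(p^2\log p)\to\infty$. On the other hand, Theorem 4 with $R=\lceil C\log(en)\rceil$ gives

$$\psi_R\le C\,\frac{sp\log(ep/s)\log^2(en)}{n\alpha^2}. \tag{5}$$

Up to logarithms, this is the order $sp/(n\alpha^2)$ of the interactive lower bound in [17].

2\. *Ordinary least squares.* For $s=p$ we obtain $\psi_1\asymp\min\{1,p^3/(n\alpha^2)\}$. Thus, perturbing the sufficient statistics is rate optimal among all noninteractive methods. By (5), interaction replaces $p^3$ by $p^2$, up to logarithms.

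3\. *The number of rounds.* Fix $\alpha$, take $n=\lfloor p^\omega\rfloor$, and let $p\to\infty$. If $\omega>2$, $R$ is fixed and $R<s\le p^{o(1)}$, then Theorems 4 and 5 give

$$\psi_R=p^{-\min\{R(\omega-2),\ \omega-1\}+o(1)} .$$

Each further round gains a factor of $p^{\omega-2}$, until the exponent $\omega-1$ is reached. For $s\to\infty$, this takes exactly $\lceil(\omega-1)/(\omega-2)\rceil$ rounds.

Now let $1<\omega<2$ and $\log p\le s\le p^{\omega'}$, where $\omega'<\omega-1$. If $R$ is at most a sufficiently small multiple of $\log p$, Theorem 5 gives $\psi_R\ge c^{R+1}$, which exceeds $sp/n$ by a power of $p$. Together with (5), this shows that the number of rounds needed to reach the error $sp^{1+o(1)}/n$ is of order $\log p$.

## 3. Sparse solution of noisy normal equations

In this section the noise is deterministic. For a matrix $\Xi$, set

$$|\Xi|_{[k]}=\max\{u^T\Xi u':\ |u|_2=|u'|_2=1,\ |u|_0\le k,\ |u'|_0\le k\}.$$

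For $J\subseteq\{1,\dots,p\}$, the vector $\theta_J$ agrees with $\theta$ on $J$ and vanishes elsewhere. The following result adapts the arguments of [3, 12] to these norms.

**Theorem 1.** *Let $\hat b=\Sigma\beta+\zeta$ and $\hat\Sigma=\Sigma+\Xi$, where $\Sigma\succeq\kappa I$, $|\beta|_0\le k$, $|\zeta|_{[k]}\le\tau$ and $|\Xi|_{[k]}\le\delta$. Then (3) has a solution, and every solution $(\hat\theta,\hat t)$ satisfies:*

(i) $|\hat\theta-\beta|_2\le3|\beta|_2$;

(ii) $|\hat\theta-\beta|_2\le\dfrac8\kappa\,(\tau+2\delta|\beta|_2)$.

*Proof.* Put $N(\theta)=|\theta|_2+|\theta|_1/\sqrt k$. Split $\theta$ into blocks $\theta^{(1)},\theta^{(2)},\dots$ of $k$ coordinates, in decreasing order of magnitude. Then $|\theta^{(j+1)}|_2\le|\theta^{(j)}|_1/\sqrt k$, so that $\sum_j|\theta^{(j)}|_2\le N(\theta)$. Hence, for all $v$ and $\theta$,

$$|v^T\theta|\le|v|_{[k]}N(\theta),\qquad|\Xi\theta|_{[k]}\le\delta N(\theta). \tag{6}$$

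The pair $(\beta,|\beta|_2)$ is feasible, because $\hat b-\hat\Sigma\beta=\zeta-\Xi\beta$ and $|\Xi\beta|_{[k]}\le\delta|\beta|_2$. The objective is coercive on the closed feasible set, so a solution exists. By minimality,

$$\max\{\hat t,N(\hat\theta)\}\le\frac{|\hat\theta|_1}{\sqrt k}+\hat t\le N(\beta)\le2|\beta|_2. \tag{7}$$

This proves (i).

Let $\Delta=\hat\theta-\beta$, and let $J$ be the support of $\beta$. The inequality $N(\hat\theta)\le N(\beta)$ gives

$$|\Delta_{J^c}|_1-|\Delta_J|_1\le|\hat\theta|_1-|\beta|_1\le\sqrt k\,|\Delta|_2 .$$

Therefore $|\Delta|_1\le3\sqrt k|\Delta|_2$ and $N(\Delta)\le4|\Delta|_2$. Moreover, $\Sigma\Delta=(\hat\Sigma\hat\theta-\hat b)+\zeta-\Xi\hat\theta$. Feasibility, (6) and (7) yield

$$|\Sigma\Delta|_{[k]}\le\delta\hat t+2\tau+\delta N(\hat\theta)\le2\tau+4\delta|\beta|_2 .$$

Finally, (6) gives $\kappa|\Delta|_2^2\le\Delta^T\Sigma\Delta\le4|\Delta|_2|\Sigma\Delta|_{[k]}$, and (ii) follows. ∎

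**Remark 1.** The theorem places no smallness condition on $\delta$, and $\hat\Sigma$ may be singular, indefinite or nonsymmetric. This matters below, since for $s\ll p$ the operator norm of $\Xi$ can be large while $|\Xi|_{[s]}$ is small.

## 4. Recovery from one round of private messages

We now construct the data (2). The channel is a public-coin version of the mechanism for the Euclidean ball in [7].

**Lemma 1.** *Let $1\le n'\le n$, $1\le k\le p$ and $z\ge1$, and set*

$$\varepsilon=\sqrt{\frac{k\log(ep/k)+z}{n'\alpha^2}} .$$

*Each of the following can be obtained from $n'$ users, each sending one $\alpha$-private bit, with probability at least $1-e^{-z}$:*

(i) *a matrix $\hat\Sigma$ with $|\hat\Sigma-\Sigma|_{[k]}\le Cp\,\varepsilon$;*

(ii) *for a vector $\theta$ with $|\theta|_2\le1$ announced beforehand, a vector $\hat b$ with $|\hat b-\Sigma(\theta^*-\theta)|_{[k]}\le C\sqrt{p\log(en)}\,\varepsilon$.*

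*Proof.* Suppose that a user holds $w\in\mathbb R^D$. Fix $B>0$ and put $w'=w\,\mathbf 1\{|w|_2\le B\}$. The seed assigns to this user an independent vector $G\sim\mathcal N(0,I_D)$. The user sends $S\in\{-1,1\}$ with

$$E(S\mid G,w)=\tanh(\alpha/2)\,\frac{|w'|_2}{B}\,\operatorname{sign}(G^Tw').$$

This channel is $\alpha$-private for each $G$, since $(1+\tanh(\alpha/2))/(1-\tanh(\alpha/2))=e^\alpha$. The statistician computes

$$W=\sqrt{\pi/2}\,\frac{B}{\tanh(\alpha/2)}\,SG .$$

Then $E(W\mid w)=w'$. Since $|S|=1$, we also have $\|u^TW\|_{\psi_2}\le CB/\alpha$ for every unit vector $u$. Let $\bar W$ be the average over the $n'$ users. Hoeffding's inequality for sub-Gaussian variables [14] gives, for every unit vector $u$ and every $z'\ge1$,

$$P\Big(|u^T(\bar W-Ew')|>\frac{CB}{\alpha}\sqrt{\frac{z'}{n'}}\Big)\le2e^{-z'}. \tag{8}$$

For (i), take $w=xx^T$ with the Frobenius norm, and $B=24K^2p$. For (ii), take $w=x(y-x^T\theta)$ and $B=24K^2\sqrt{p\log(en)}$. The means of $w$ are $\Sigma$ and $\Sigma(\theta^*-\theta)$, respectively.

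We next bound the bias due to truncation. A $1/2$-net of the sphere with at most $5^p$ points gives

$$P\big(|x|_2^2>4K^2(2p+z')\big)\le2e^{-z'}.$$

Also, $\|y-x^T\theta\|_{\psi_2}\le3K$. Taking $z'=2\log(en)\le4p$, we see that $P(w'\ne w)\le4(en)^{-2}$ in both cases. By the Cauchy–Schwarz inequality and Assumption G, for unit vectors $u,u'$, the bias $|u^TE(w-w')u'|$ in (i) and the bias $|u^TE(w-w')|$ in (ii) are at most $C/n$. This is absorbed in the claimed bounds.

Finally, choose a $1/4$-net in the unit sphere of each $k$-dimensional coordinate subspace. The union $\mathcal U$ of these nets can be taken with $\log|\mathcal U|\le k\log(9ep/k)$. It satisfies

$$|v|_{[k]}\le2\max_{u\in\mathcal U}|u^Tv|,\qquad|\Xi|_{[k]}\le2\max_{u,u'\in\mathcal U}|u^T\Xi u'|.$$

The matrices $uu'^T$ have Frobenius norm one. It remains to apply (8) with $z'=2\log|\mathcal U|+z+1$ and take a union bound. ∎

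**Theorem 2.** *Let $n\ge2$. There is a one-round protocol, with one bit per user and not depending on $r$, such that the selector (3) with*

$$k=s,\qquad\delta=Cp\sqrt{\frac{\ell}{n\alpha^2}},\qquad\tau=C\sqrt{\frac{\ell p\log(en)}{n\alpha^2}}$$

*satisfies, with probability at least $3/4$ under every law in $\mathcal P(s,1)$,*

$$|\hat\theta-\theta^*|_2^2\le C\min\Big\{|\theta^*|_2^2,\ \frac{\ell\,(p\log(en)+p^2|\theta^*|_2^2)}{n\alpha^2}\Big\}.$$

*Proof.* Use $\lfloor n/2\rfloor$ users for each part of Lemma 1, with $k=s$, $z=3$ and $\theta=0$. With probability at least $1-2e^{-3}>3/4$, the assumptions of Theorem 1 hold for $\beta=\theta^*$. ∎

This proves the upper bound in (4); for $n=1$ the estimator $\hat\theta=0$ suffices.

## 5. Lower bound for one round

We need two lemmas. The first is a standard contraction estimate; cf. [2, 7]. We write $QP$ for the law of the message when the input has law $P$, and $\mathcal K$ for the Kullback–Leibler divergence.

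**Lemma 2.** *Let $Q$ be a fixed $\alpha$-private channel. Let $(P,P')$ be a random pair of laws, taking finitely many values, such that*

$$E\Big(\int f\,d(P-P')\Big)^2\le\lambda\qquad\text{for all measurable }f\text{ with }|f|\le1. \tag{9}$$

*Then $E\,\mathcal K(QP,QP')\le9\alpha^2\lambda$.*

*Proof.* Fix an input $w_0$ and put $\nu=Q(\cdot|w_0)$. The law $Q(\cdot|w)$ has a density $\varphi(u|w)\in[e^{-\alpha},e^\alpha]$ with respect to $\nu$. In particular, $|\varphi-1|\le(e-1)\alpha$. Bounding $\mathcal K$ by the $\chi^2$-divergence, we get

$$\mathcal K(QP,QP')\le e^\alpha\int\Big(\int(\varphi(u|w)-1)\,d(P-P')(w)\Big)^2\nu(du).$$

Take expectations, apply (9) for each $u$, and note that $e(e-1)^2\le9$. ∎

Condition (9) will be checked as follows. Suppose that $P-P'$ has density $D_j$ with respect to a fixed probability measure $P_0$, where $j$ is uniform on a finite set $\mathcal J$. Then (9) holds with $\lambda$ equal to the largest eigenvalue of

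$$\big(|\mathcal J|^{-1}\langle D_j,D_{j'}\rangle\big)_{j,j'\in\mathcal J}, \tag{10}$$

where $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(P_0)$. Indeed, this eigenvalue is the supremum of $E\langle f,D_j\rangle^2$ over the unit ball of $L^2(P_0)$.

The second lemma computes these inner products. Let $P_0$ be the standard Gaussian law on $\mathbb R^{p+1}$, with coordinates numbered $0,\dots,p$. Let $\mathcal A$ be a set of coordinates. For $a\in\mathcal A$ and a vector $\mu$ that vanishes on $\mathcal A$ and has $|\mu|_2<1$, put

$$P_{a,\mu}=\mathcal N(0,\ I+e_a\mu^T+\mu e_a^T),\qquad L_{a,\mu}=\frac{dP_{a,\mu}}{dP_0}.$$

**Lemma 3.** *We have $\langle L_{a,\mu},L_{a',\mu'}\rangle=1$ if $a\ne a'$, and $\langle L_{a,\mu},L_{a,\mu'}\rangle=(1-\mu^T\mu')^{-1}$.*

*Proof.* Write the two covariance matrices as $I+A$ and $I+A'$. Both $A$ and $A'$ have operator norm less than one, so $(I+A)^{-1}+(I+A')^{-1}-I$ is positive definite. Gaussian integration shows that the inner product equals

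$$\det\Big((I+A)\big[(I+A)^{-1}+(I+A')^{-1}-I\big](I+A')\Big)^{-1/2}=\det(I-AA')^{-1/2}.$$

If $a\ne a'$, then $AA'=(\mu^T\mu')e_ae_{a'}^T$ is nilpotent. If $a=a'$, then $AA'=(\mu^T\mu')e_ae_a^T+\mu\mu'^T$, and the determinant is $(1-\mu^T\mu')^2$. ∎

From now on, coordinate $0$ is the response $y$ and coordinates $1,\dots,p$ form $x$. Any centered Gaussian law satisfies (1) with $\theta^*=\Sigma^{-1}E(xy)$, and then $\xi$ is independent of $x$. If $Ey^2=1$ and the eigenvalues of $\Sigma$ lie in $[3/4,5/4]$, Assumption G holds.

**Theorem 3.** *We have*

$$\psi_1\ge c\min\Big\{r^2,\ \frac{\ell\,(p+p^2r^2)}{n\alpha^2}\Big\}.$$

*The bound remains true if $\mathcal P(s,r)$ is restricted to centered Gaussian laws for which $\Sigma$ has unit diagonal and eigenvalues in $[3/4,5/4]$.*

*Proof.* Put $k=\min\{s-1,\lfloor p/2\rfloor\}$ and $m=\lfloor p/(2k)\rfloor$. Then $s/3\le k<s$, $p/4\le km\le p/2$ and $2m\ge\max\{2,p/(2s)\}$. It follows that

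$$k\log(2m)\ge c\,\ell,\qquad(2m)^k\ge2mk\ge p/2. \tag{11}$$

Choose $k$ disjoint blocks of $m$ covariates. Let $V$ be the set of vectors that have exactly one nonzero entry in each block, equal to $\pm\gamma$, and vanish outside the blocks. Thus $|V|=(2m)^k$ and $|v|_2^2=k\gamma^2$ on $V$. We will choose $\gamma$ so that $k\gamma^2\le\eta^2$, where $\eta\le1/4$. We treat two families of laws together.

(a) Let $\mathcal A$ consist of $\lfloor p/2\rfloor$ covariates outside the blocks. Put $\rho=r/4$ and $\eta=1/4$. For $a\in\mathcal A$ and $v\in V$, take the law $P_{a,\rho e_0+v}$. Under this law $\Sigma=I+e_av^T+ve_a^T$ and $E(xy)=\rho e_a$. The regression vector is therefore

$$\theta_{a,v}=\frac{\rho}{1-k\gamma^2}\,(e_a-v).$$

(b) Let $\mathcal A=\{0\}$, $\rho=0$ and $\eta=r/4$. Take the law $P_{0,v}$. Then $\Sigma=I$, and the regression vector is $\theta_{0,v}=v$.

In both cases the law is $P_{a,\rho e_0+v}$, and it belongs to $\mathcal P(s,r)$ and to the Gaussian subclass. Let $a\in\mathcal A$ and $v\in V$ be independent and uniform.

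*Information in the messages.* Let $\bar P_a$ be the average of $P_{a,\rho e_0+v}$ over $v$. Let $D_{a,v}$ be the density of $P_{a,\rho e_0+v}-\bar P_a$ with respect to $P_0$. By Lemma 3, $\langle D_{a,v},D_{a',v'}\rangle=0$ for $a\ne a'$. Hence the matrix (10) is block diagonal.

Identify $V$ with the group $(\mathbb Z_m\times\mathbb Z_2)^k$, by recording the position and the sign in each block. If $g=((j_i,\sigma_i))_{i\le k}$ is the difference of $v$ and $v'$ in this group, then

$$\langle L_{a,\rho e_0+v},L_{a,\rho e_0+v'}\rangle=F(g):=\Big(1-\rho^2-\gamma^2\sum_{i=1}^k(-1)^{\sigma_i}\mathbf 1\{j_i=0\}\Big)^{-1}.$$

Consequently, $\langle D_{a,v},D_{a,v'}\rangle=F(g)-EF$, where $E$ is the average over the group. The nonzero eigenvalues of (10) are thus of the form $|\mathcal A|^{-1}E(F\bar\chi)$, with $\chi$ a nontrivial character.

Such a character is nontrivial on some factor $i$. Let $F_i$ be obtained from $F$ by deleting the $i$th summand. It does not depend on the $i$th factor, so $E(F_i\bar\chi)=0$. Since $\rho^2+k\gamma^2\le1/8$, we have

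$$|F-F_i|\le2\gamma^2\,\mathbf 1\{j_i=0\}.$$

Hence $|E(F\bar\chi)|\le2\gamma^2/m$, and (9) holds with $\lambda=2\gamma^2/(m|\mathcal A|)$.

In a one-round protocol, the channels are functions of the seed $U$, which is independent of $(a,v)$. The messages are independent given $(a,v,U)$. By Lemma 2, the conditional mutual information satisfies

$$\mathcal I:=I(v;M_1,\dots,M_n\mid a,U)\le\sum_{i=1}^nE\,\mathcal K(Q_iP_{a,\rho e_0+v},Q_i\bar P_a)\le\frac{18n\alpha^2\gamma^2}{m|\mathcal A|}.$$

We now choose

$$\gamma^2=\min\Big\{\frac{\eta^2}k,\ \frac{m|\mathcal A|\,k\log(2m)}{288\,n\alpha^2}\Big\}.$$

Then $\mathcal I\le k\log(2m)/16$. By (11),

$$k\gamma^2\ge c\min\Big\{\eta^2,\frac{p|\mathcal A|\ell}{n\alpha^2}\Big\}. \tag{12}$$

*Reduction to decoding.* Let $d(v,v')$ be the number of blocks on which $v$ and $v'$ differ, so that $|v-v'|_2^2\ge2\gamma^2d(v,v')$. A ball of radius $k/8$ for $d$ has at most

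$$\binom{k}{\lfloor k/8\rfloor}(2m)^{k/8}\le(8e)^{k/8}(2m)^{k/8}\le(2m)^{3k/4}$$

elements. Fano's inequality for approximate recovery [8] then shows that every function $\hat v\in V$ of $a$, $U$ and the messages satisfies

$$P\big(d(\hat v,v)\le k/8\big)\le\frac{\mathcal I+\log2}{(k/4)\log(2m)}\le\frac12 .$$

The last inequality uses (11) and $p\ge2^{17}$.

Given an estimator $\hat\theta$, let $\hat v$ minimize $|\hat\theta-\theta_{a,v'}|_2$ over $v'\in V$. Then $|\theta_{a,\hat v}-\theta_{a,v}|_2\le2|\hat\theta-\theta_{a,v}|_2$. With probability at least $1/2$, the squared error of $\hat\theta$ is therefore at least $\rho^2k\gamma^2/16$ in case (a), and at least $k\gamma^2/16$ in case (b). By (12), the two cases give

$$\psi_1\ge c\,r^2\min\Big\{1,\frac{\ell p^2}{n\alpha^2}\Big\}\qquad\text{and}\qquad\psi_1\ge c\min\Big\{r^2,\frac{\ell p}{n\alpha^2}\Big\}.$$

The theorem follows by taking the larger bound. ∎

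**Remark 2.** In family (a), neither $E(xy)$ nor the noise variance depends on $v$. The estimator may even be told $a$ once the messages have been sent. What costs the extra factor of $p$ is that the channels were chosen before $a$ was known.

**Remark 3.** If $n\alpha^2\ge Cs\ell p^2$, then $|v|_1=k\gamma\le1/4$ in family (a). In that case $|\theta_{a,v}|_1\le r$, and every row of $\Sigma-I$ has $\ell_1$-norm at most $1/4$. In this range the lower bound of order $r^2\ell p^2/(n\alpha^2)$ therefore survives the additional restrictions $|\theta^*|_1\le1$ and $|\Sigma u|_\infty\ge\frac34|u|_\infty$, of the kind imposed in [17].

## 6. Several rounds

Suppose that a preliminary estimate is announced to the users. Their residuals then give new normal equations, with the same matrix and a smaller solution. By Theorem 1, the effect of the matrix uncertainty decreases in proportion.

**Theorem 4.** *There is $q\in(0,1)$, depending only on $K$ and $\kappa$, such that for every $R\ge1$,*

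$$\psi_R\le2r^2\Big(\min\Big\{q,\frac{C\ell p^2}{n\alpha^2}\Big\}\Big)^R+\frac{CR(\ell+\log R)\,p\log(en)}{n\alpha^2}.$$

*Proof.* We may assume that $n\ge4R$, since otherwise $\hat\theta=0$ satisfies the bound. In the first round, $\lfloor n/2\rfloor$ users provide $\hat\Sigma$. Put $\theta_0=0$. In round $t$, a fresh group of $\lfloor n/(2R)\rfloor$ users receives a vector $\theta_{t-1}$ in the unit ball and provides

$$\hat b_t=\Sigma(\theta^*-\theta_{t-1})+\zeta_t .$$

Put $h=\kappa/(2K^2)$, $k_1=\min\{p,2s\}$, $k_2=\min\{p,\lceil s(1+h^{-2})\rceil\}$ and $k_3=\min\{p,k_2+s\}$. Apply Lemma 1 with $z=3$ for the matrix, and with $z=\log(8R)$ in each round, conditionally on the past. With probability at least $3/4$,

$$|\hat\Sigma-\Sigma|_{[k_1]}\le\delta,\qquad\max_{t\le R}|\zeta_t|_{[k_3]}\le\tau,$$

where

$$\delta^2=\frac{C\ell p^2}{n\alpha^2},\qquad\tau^2=\frac{CR(\ell+\log R)\,p\log(en)}{n\alpha^2}.$$

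We work on this event. Write $\epsilon_t=|\theta_t-\theta^*|_2$ and $\delta'=32\delta/\kappa$. The update depends on the known number $\delta'$.

(a) Suppose that $\delta'\le1/2$. Let $\hat\beta_t$ be the selector (3) computed from $(\hat b_t,\hat\Sigma)$ with $k=k_1$. Let $\theta_t$ be a point of $\{\theta:|\theta|_0\le s,\ |\theta|_2\le1\}$ nearest to $\theta_{t-1}+\hat\beta_t$. This projection at most doubles the distance to $\theta^*$. Since $\theta^*-\theta_{t-1}$ is $k_1$-sparse and $k_1\le k_3$, Theorem 1 gives

$$\epsilon_t\le\delta'\epsilon_{t-1}+16\tau/\kappa .$$

Hence $\epsilon_R\le(\delta')^Rr+32\tau/\kappa$.

(b) Suppose that $\delta'>1/2$. We discard $\hat\Sigma$ and use hard thresholding with an enlarged support, as in [9]. Put $u=\theta_{t-1}+\hat b_t/K^2$, and let $T$ index the $k_2$ largest components of $u$ in absolute value. Let $\theta_t$ be the projection of $u_T$ onto the unit ball.

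Let $J$ be the support of $\theta^*$. If $k_2=p$, then $J\setminus T$ is empty. Otherwise,

$$|u_{J\setminus T}|_2^2\le\frac{s}{k_2-s}\,|u_{T\setminus J}|_2^2\le h^2\,|(u-\theta^*)_{T\cup J}|_2^2 .$$

In either case, $\epsilon_t\le|u_T-\theta^*|_2\le(1+h)|(u-\theta^*)_{T\cup J}|_2$. Now

$$u-\theta^*=(I-\Sigma/K^2)(\theta_{t-1}-\theta^*)+\zeta_t/K^2,$$

and $I-\Sigma/K^2$ has operator norm at most $1-2h$. Since $|T\cup J|\le k_3$, we obtain

$$\epsilon_t\le(1-h)\epsilon_{t-1}+2\tau/K^2 .$$

Hence $\epsilon_R\le(1-h)^Rr+4\tau/\kappa$.

Take $q=(1-h)^2\ge1/4$. In both cases $\epsilon_R^2\le2r^2(\min\{q,4\delta'^2\})^R+C\tau^2$, which proves the theorem. ∎

The next result shows that the geometric decay in Theorem 4 is a property of the problem. We hide a path of correlated covariates, of which the messages reveal at most one new vertex per round.

**Theorem 5.** *The following bounds hold, also on the Gaussian subclass of Theorem 3.*

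(i) *For every $R\ge1$, $\ \psi_R\ge c\min\{r^2,\ p/(n\alpha^2)\}$.*

(ii) *If $R+1\le\min\{s,p/4\}$, then*

$$\psi_R\ge\frac{r^2}{32}\Big(c\min\Big\{1,\frac{p^2}{R^4n\alpha^2}\Big\}\Big)^R .$$

*Proof.* We begin with (ii). Choose disjoint groups of covariates $\mathcal A_0,\dots,\mathcal A_R$, each of size

$$m=\lfloor p/(R+1)\rfloor\ge\max\{4,\ p/(4R)\}.$$

Draw $a_j$ uniformly from $\mathcal A_j$, independently for $j=0,\dots,R$. Put

$$\rho=\frac r4,\qquad\eta^2=\min\Big\{\frac1{64},\ \frac{m^2}{144R^2n\alpha^2}\Big\}.$$

For $0\le j\le R$, let $P^{(j)}$ be the centered Gaussian law with unit variances and with

$$E(yx_{a_0})=\rho,\qquad E(x_{a_{i-1}}x_{a_i})=\eta\quad(1\le i\le j),$$

all other covariances being zero. Here $x_a$ denotes the $a$th coordinate of $x$. The covariance matrix of $(y,x)$ differs from $I$ by at most $2\max\{\rho,\eta\}\le1/2$ in operator norm.

The data are drawn from $P^{(R)}$. The eigenvalues of $\Sigma$ then lie in $[3/4,5/4]$. The vector $\theta^*=\rho\Sigma^{-1}e_{a_0}$ is supported on $\{a_0,\dots,a_R\}$ and has norm at most $4\rho/3$. Hence the law belongs to $\mathcal P(s,r)$. On its support, $\theta^*$ solves a tridiagonal system. Cramer's rule and Hadamard's inequality $\det\Sigma\le1$ give

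$$|\theta^*_{a_R}|=\frac{\rho\eta^R}{\det\Sigma}\ge\rho\eta^R. \tag{13}$$

*The effect of one edge.* We claim that, for $1\le j\le R$ and any fixed $f$ with $|f|\le1$,

$$E\Big[\Big(\int f\,d(P^{(j)}-P^{(j-1)})\Big)^2\ \Big|\ a_0,\dots,a_{j-2}\Big]\le\frac{2\eta^2}{m^2}. \tag{14}$$

Let $w=(y,x_{a_0},\dots,x_{a_{j-2}})$, which is just $y$ if $j=1$. Under both laws $w$ has the same covariance matrix $\Gamma\succeq I/2$. Replace $w$ by $\Gamma^{-1/2}w$. This change of variables does not depend on $(a,b):=(a_{j-1},a_j)$.

In the new variables, $P^{(j-1)}$ and $P^{(j)}$ become $P_{a,\mu}$ and $P_{a,\mu+\eta e_b}$, with $\mathcal A=\mathcal A_{j-1}$. The vector $\mu$ is supported on the coordinates of $w$, does not depend on $(a,b)$, and satisfies

$$|\mu|_2^2\le2\max\{\rho,\eta\}^2\le1/8 .$$

By Lemma 3, the $m^2$ functions $L_{a,\mu+\eta e_b}-L_{a,\mu}$ are pairwise orthogonal. Each has squared norm

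$$\frac1{1-|\mu|_2^2-\eta^2}-\frac1{1-|\mu|_2^2}\le2\eta^2 .$$

The eigenvalues of (10) are thus at most $2\eta^2/m^2$, which proves (14).

*An auxiliary experiment.* Fix a protocol. Let $\mathbb P$ be the joint law of $(a_0,\dots,a_R)$, the seed and the messages. Let $\tilde{\mathbb P}$ be their joint law when the users of round $t$ instead receive data from $P^{(t-1)}$.

By induction on $t$, under $\tilde{\mathbb P}$ the vector $(a_t,\dots,a_R)$ is independent of the collection formed by $a_0,\dots,a_{t-1}$, the seed and the messages of rounds $1,\dots,t$. In particular, $a_R$ is independent of the seed and all the messages. Also, if user $i$ belongs to round $t$, then $(a_{t-1},\dots,a_R)$ is independent of $(Q_i,a_0,\dots,a_{t-2})$.

Condition on $(Q_i,a_0,\dots,a_{t-2})$, and write

$$P^{(R)}-P^{(t-1)}=\sum_{j=t}^R\big(P^{(j)}-P^{(j-1)}\big).$$

By (14) and Minkowski's inequality, the pair $(P^{(t-1)},P^{(R)})$ satisfies (9) with $\lambda=2R^2\eta^2/m^2$. The chain rule and Lemma 2 now give

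$$\mathcal K(\tilde{\mathbb P},\mathbb P)=\sum_{i=1}^n\tilde{\mathbb E}\,\mathcal K\big(Q_iP^{(t(i)-1)},Q_iP^{(R)}\big)\le\frac{18n\alpha^2R^2\eta^2}{m^2}\le\frac18,$$

where $t(i)$ is the round of user $i$. By Pinsker's inequality, the total variation distance between $\tilde{\mathbb P}$ and $\mathbb P$ is at most $1/4$.

Given an estimator $\hat\theta$, let $\hat a$ maximize $|\hat\theta_a|$ over $a\in\mathcal A_R$. Then

$$\mathbb P(\hat a=a_R)\le\frac1m+\frac14\le\frac12 .$$

The only nonzero component of $\theta^*$ in $\mathcal A_R$ is the one at $a_R$. Thus $\hat a\ne a_R$ implies $|\hat\theta-\theta^*|_2^2\ge|\theta^*_{a_R}|^2/2$. Together with (13) and the choice of $\eta$, this proves (ii).

For (i), let $a$ be uniform on $\mathcal A=\{1,\dots,p\}$, and draw the data from $P_{a,\gamma e_0}$, where

$$\gamma^2=\min\Big\{\frac{r^2}{16},\ \frac{p}{144n\alpha^2}\Big\}.$$

Then $\Sigma=I$ and $\theta^*=\gamma e_a$. In the auxiliary experiment, all users receive data from $P_0$, so the channels and messages are independent of $a$. By Lemma 3, the functions $L_{a,\gamma e_0}-1$ are orthogonal and have squared norm at most $2\gamma^2$. Hence

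$$\mathcal K(\tilde{\mathbb P},\mathbb P)\le18n\alpha^2\gamma^2/p\le1/8 .$$

As above, $|\hat\theta-\theta^*|_2^2\ge\gamma^2/2$ with probability at least $1/2$. ∎

**Remark 4.** Theorems 3 and 5 also hold under approximate privacy, that is, when $Q(S|w)\le e^\alpha Q(S|w')+\alpha'$ with $\alpha'\le1/(5n)$; cf. [4] for reductions of this type. Put $\nu=Q(\cdot|w_0)$. The mass of $Q(\cdot|w)$ in excess of $e^\alpha\nu$, and its deficit below $e^{-\alpha}\nu$, are each at most $\alpha'$. Clip its density to $[e^{-\alpha},e^\alpha]$ and discard its singular part. Then restore the total mass by mixing the clipped density with one of the constants $e^{\pm\alpha}$. This changes $Q(\cdot|w)$ by at most $\alpha'$ in total variation, and the proof of Lemma 2 applies to the modified channel. The error probabilities $1/2$ obtained above therefore decrease by at most $n\alpha'\le1/5$, and they remain larger than $1/4$.

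## References

[1] Acharya, J., Canonne, C. L., Sun, Z. and Tyagi, H. (2022). The role of interactivity in structured estimation. In *Proc. COLT*.

[2] Acharya, J., Canonne, C. L. and Tyagi, H. (2020). Inference under information constraints I: Lower bounds from chi-square contraction. *IEEE Trans. Inform. Theory* **66**.

[3] Belloni, A., Rosenbaum, M. and Tsybakov, A. B. (2017). Linear and conic programming estimators in high dimensional errors-in-variables models. *J. R. Stat. Soc. Ser. B* **79**.

[4] Bun, M., Nelson, J. and Stemmer, U. (2018). Heavy hitters and the structure of local privacy. In *Proc. PODS*.

[5] Dagan, Y. and Feldman, V. (2020). Interaction is necessary for distributed learning with privacy or communication constraints. In *Proc. STOC*.

[6] Dagan, Y. and Shamir, O. (2018). Detecting correlations with little memory and communication. In *Proc. COLT*.

[7] Duchi, J. C., Jordan, M. I. and Wainwright, M. J. (2018). Minimax optimal procedures for locally private estimation. *J. Amer. Statist. Assoc.* **113**.

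[8] Duchi, J. C. and Wainwright, M. J. (2013). Distance-based and continuum Fano inequalities with applications to statistical estimation. arXiv:1311.2669.

[9] Jain, P., Tewari, A. and Kar, P. (2014). On iterative hard thresholding methods for high-dimensional M-estimation. In *Proc. NeurIPS*.

[10] Joseph, M., Mao, J. and Roth, A. (2020). Exponential separations in local differential privacy. In *Proc. SODA*.

[11] Kasiviswanathan, S. P., Lee, H. K., Nissim, K., Raskhodnikova, S. and Smith, A. (2011). What can we learn privately? *SIAM J. Comput.* **40**.

[12] Rosenbaum, M. and Tsybakov, A. B. (2010). Sparse recovery under matrix uncertainty. *Ann. Statist.* **38** 2620–2651.

[13] Smith, A., Thakurta, A. and Upadhyay, J. (2017). Is interaction necessary for distributed private learning? In *Proc. IEEE Symposium on Security and Privacy*.

[14] Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge Univ. Press.

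[15] Wang, D. and Xu, J. (2021). On sparse linear regression in the local differential privacy model. *IEEE Trans. Inform. Theory* **67** 1182–1200.

[16] Zhang, Y., Tuo, J., Ding, M., Ma, Y. and Wang, D. (2026). On the limits of sparse linear model with shuffled differential privacy. arXiv:2610.32822.

[17] Zhu, L., Ding, M., Aggarwal, V., Xu, J. and Wang, D. (2024). Improved analysis of sparse linear regression in local differential privacy model. In *Proc. ICLR*. arXiv:2310.07367.
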